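\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{alg}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Seedless Database Matching Under Noisy Synchronization Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An anonymized database can be matched to a noisy copy of itself even when unknown columns of the copy have been deleted or replicated. Bakirtas and Erkip determined the capacity of this problem when some correctly matched rows, called seeds, are supplied, and conjectured that the capacity is the same without them. This paper proves the conjecture in a stronger form. One scheme, which uses no seeds and knows none of the distributions, achieves the capacity for every stationary ergodic source and every memoryless noise. Above capacity, almost all rows are mismatched by every scheme. For Markov sources with positive transition probabilities, the repetition pattern itself is recovered exactly from column covariances, in time linear in the number of rows. This works at every growth rate, including those at which matching is impossible, and it needs only logarithmically many rows, which is optimal in order. For these sources, seeds are therefore asymptotically useless for every database size and every bounded loss.
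\end{abstract}

\section{Introduction}
Removing names from a database does not make it private, because its rows can often be linked to correlated public records~\cite{NS}. Adding noise makes such linking harder. In time-indexed data, irregular sampling adds a second obstacle by dropping some columns and duplicating others. A publisher needs to know how much protection these synchronization errors provide.

The limits of matching with aligned columns are well understood. In~\cite{CMK}, Cullina \emph{et al.} found the threshold for recovering all rows. In~\cite{SGE}, Shirani \emph{et al.} showed that almost all of $2^{nR}$ rows of length $n$ can be matched when $R$ is below the mutual information rate. In~\cite{BE}, Bakirtas and Erkip let column $j$ be repeated a random number $S_j\ge0$ of times before the noise acts. For a family of Markov sources with known distributions, and with $\Omega(\log n)$ seeds, their main theorem gives the capacity
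\begin{equation}\label{eq:C}
C=\lim_{n\to\infty}\frac1n I(X^n;Y^{K_n},S^n).
\end{equation}
In~\cite{BE2}, they removed the knowledge of the distributions for i.i.d.\ entries, using $\omega(\log n)$ seeds. Both papers dispense with seeds when there is no noise.

With noise and without seeds, the best result we know of is~\cite[Theorem 5]{BE}, for i.i.d.\ entries. It achieves $C-H_b(\delta)$, where $\delta$ is the deletion probability, and gains a further $\delta[H(X)-\log(q-1)]^+$ on an alphabet of size $q$ when $\delta\le1-1/q$. The loss can be total. For uniform bits with crossover probability $0.1$, $\delta=0.3$ and no replicas, this bound gives no positive rate, while $C\approx0.37$. It is conjectured in~\cite[Section V-B]{BE} that the seedless capacity is $C$.

We prove this conjecture and remove the other restrictions of the seeded theorems as well. Our scheme needs neither seeds nor distributions, and it achieves $C$ for every stationary ergodic source. We also prove a strong converse. The scheme chooses the repetition pattern and the matching that describe one database most briefly given the other. Searching over patterns does no harm, because a pattern costs $O(n)$ bits once, while each row supplies on the order of $n$ bits of evidence.

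We then show that the search can be avoided for Markov sources with positive transition probabilities, a class containing all the sources of~\cite{BE,BE2}. The sample covariance of two columns does not depend on the order of the rows, and its random fluctuation partly survives the noise. These fluctuations identify the pattern exactly, with no upper limit on the number of rows. As a result, revealing the pattern is asymptotically useless under any bounded loss. For i.i.d.\ entries this yields the seedless second-order behavior and the seedless threshold for perfect recovery. Finally, we show that $C$ remains achievable when a pattern is shared only within groups of rows whose size grows arbitrarily slowly.

Several ideas we use are not new. Detection through permutation-invariant features comes from~\cite{BE}. Fluctuations of row averages are used in~\cite{JWX} to test whether two shuffled samples are dependent. In~\cite{FMWX}, the two permutations of a Gaussian matrix are recovered one after the other when the noise vanishes. Growing an alignment from a small correct part is the principle of percolation graph matching~\cite{YG}. Decoding by shortest conditional description goes back to~\cite{Cs,Ziv}, and our converse is an information-spectrum argument in the style of~\cite{VH}.

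\subsection{Paper Organization}
Section~\ref{sec:form} sets up the model. Section~\ref{sec:main} states and proves the main results. Section~\ref{sec:ext} treats other criteria and other repetition structures, and Section~\ref{sec:concl} concludes. Three lemmas are proved in the appendices.

\subsection{Notations}
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, $\log$ has base $2$, and $H_b$ is the binary entropy.
\item $\mathbf x_i$ and $\mathbf y_i$ are the $i$th rows of the matrices $\mathbf X$ and $\mathbf Y$.
\item $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm.
\item $c$ and $\Gamma$ are positive constants that depend only on the distributions. Without a subscript they may change from line to line.
\end{itemize}

\section{Problem Formulation \& Preliminaries}\label{sec:form}
\subsection{Problem Formulation}
The model is the identical repetition model of~\cite{BE} with a more general source. We abbreviate $m_n$ to $m$.

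\begin{defn}\textbf{(Unlabeled Database)}
The rows of the $m\times n$ matrix $\mathbf X$ are independent copies of the first $n$ symbols $X^n$ of a stationary ergodic source over an alphabet $\mathfrak X$ of finite size $q\ge2$. The source is \emph{positive Markov} if it is a Markov chain whose transition probabilities are all at least some $\eta>0$.
\end{defn}

The sources of~\cite{BE} have transition probabilities $\gamma\mathbbm 1_{[x=x']}+(1-\gamma)u_{x'}$ with $0\le\gamma<1$ and $u_{x'}>0$, so they are positive Markov. So are i.i.d.\ sources, which we always take to have full support.

\begin{defn}\textbf{(Labeled Repeated Database)}
The \emph{pattern} $S^n$ has i.i.d.\ entries with law $p_S$ on $\{0,\dots,s_{\max}\}$, where $\delta=p_S(0)<1$. The \emph{labeling} $\sigma$ is a uniform permutation of $[m]$, and $\mathbf X,S^n,\sigma$ are independent. Put $K_j=S_1+\dots+S_j$. The \emph{origin} of output column $k\in[K_n]$ is $a(k)=\min\{j:K_j\ge k\}$. Given $(\mathbf X,S^n,\sigma)$, the $m\times K_n$ matrix $\mathbf Y$ has independent entries in $\mathfrak X$ with
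\[
Y_{\sigma(i),k}\sim p_{Y|X}(\cdot\,|X_{i,a(k)}).
\]
The noise is \emph{informative} if $p_{Y|X}(y_0|x)$ is nonconstant in $x$ for some symbol $y_0$.
\end{defn}

\begin{defn}\textbf{(Seeds and Matching Schemes)}
A \emph{seed} is an additional, correctly matched pair of rows generated with the same $S^n$. A \emph{scheme} maps $\mathbf X$, $\mathbf Y$ and $\Lambda_n$ seeds to a function $\hat\sigma:[m]\to[m]$. Its error probability is $P_e=\Pr(\hat\sigma(J)\ne\sigma(J))$, with $J$ uniform on $[m]$. It is \emph{seedless} if $\Lambda_n=0$. It is \emph{distribution-agnostic} if it knows nothing about the model except $\mathfrak X$.
\end{defn}

\begin{defn}\textbf{(Matching Capacity)}
The \emph{growth rate} is $R=\lim\frac1n\log m_n$. The \emph{matching capacity} is the supremum of the growth rates at which some scheme has $P_e\to0$.
\end{defn}

\subsection{Preliminaries}
For one row $X^n$, let $Z_j$ be the string of the $S_j$ noisy copies of $X_j$, which is empty if $S_j=0$. Then $Z^n$ and $(Y^{K_n},S^n)$ determine each other. Write
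\[
\bar H=\lim\tfrac1nH(X^n),\qquad \bar h=\lim\tfrac1nH(X^n|Z^n),
\]
so that $C=\bar H-\bar h$. Uninformative noise gives $C=0$.

The process $(X_j,Z_j)$ is a symbolwise function of the source and an independent i.i.d.\ sequence, so it is stationary and ergodic. The Shannon--McMillan--Breiman theorem~\cite[Theorem 16.8.1]{CT}, applied to $X$, $Z$ and $(X,Z)$, gives the following.

\begin{prop}\textbf{(AEP)}\label{prop:aep}
In probability, $-\frac1n\log p(X^n)\to\bar H$ and $-\frac1n\log p(X^n|Z^n)\to\bar h$.
\end{prop}

\begin{prop}\textbf{(Hoeffding and Hanson--Wright Inequalities~\cite{Ver,RV})}\label{prop:hw}
Let the vector $w$ have independent mean-zero entries in $[-1,1]$. For every vector $v$, matrix $\mathbf A$ and $\tau>0$,
\begin{align*}
\Pr(|\langle v,w\rangle|\ge\tau)&\le2\exp\bigl(-\tau^2/(2\|v\|^2)\bigr),\\
\Pr(|w^T\mathbf Aw-\E w^T\mathbf Aw|\ge\tau)&\le2\exp\bigl(-c\min\{\tau^2/\|\mathbf A\|_F^2,\ \tau/\|\mathbf A\|\}\bigr).
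\end{align*}
\end{prop}

\begin{prop}\textbf{(Positive Markov Sources)}\label{prop:markov}
Let the source be positive Markov, and let $\varphi$ map $\mathfrak X$ into an interval of length $1$.
\begin{enumerate}[label=(\alph*)]
\item The laws of $X_{j+r}$ given two different values of $X_j$ are within $(1-\eta)^r$ in total variation.
\item For $v\in\mathbb R^n$, the sum $T=\sum_jv_j(\varphi(X_j)-\E\varphi(X_j))$ satisfies $\E e^{\lambda T}\le e^{\lambda^2\|v\|^2/(2\eta^2)}$ for all real $\lambda$.
\item Let $D\subseteq[n]$ contain no two consecutive integers. Given the symbols outside $D$, those in $D$ are independent, and each takes every value with probability at least $\eta^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Two copies of the chain can be coupled to meet with probability at least $\eta$ at each step, which gives (a). By (a), the $l$th Doob martingale difference of $T$ is bounded by $\sum_{j\ge l}|v_j|(1-\eta)^{j-l}$. By Young's inequality, the squares of these bounds sum to at most $\|v\|^2/\eta^2$, so Hoeffding's lemma gives (b). In (c), independence is the Markov property. Each conditional probability is a product of at most two transition or stationary probabilities, all at least $\eta$, divided by a number that is at most $1$.
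\end{proof}

\section{Seedless Matching Capacity}\label{sec:main}
\begin{thm}\textbf{(Matching Capacity Without Seeds)}\label{thm:main}
For every stationary ergodic source, every $p_S$ and $p_{Y|X}$, and every seed size $\Lambda_n\ge0$, the matching capacity is the quantity $C$ in~\eqref{eq:C}. More precisely, let $m_n\to\infty$ with growth rate $R$.
\begin{enumerate}[label=(\alph*)]
\item One seedless, distribution-agnostic scheme has $P_e\to0$ whenever $R<C$.
\item If $R>C$, then $P_e\to1$ for every scheme, even if it is given $S^n$, the distributions and any number of seeds.
\item For positive Markov sources and $0<R<C$, part (a) holds for a scheme that uses $O(m^2n\log n)$ operations.
\end{enumerate}
\end{thm}

The runtime in (c) is within a factor $\log n$ of that of the seeded scheme of~\cite{BE}. The i.i.d.\ case of the theorem is the conjecture of~\cite{BE}.

\begin{cor}\textbf{(I.I.D.\ Database Entries)}
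For i.i.d.\ entries, the seedless matching capacity is $I(X;Y^S|S)$, where $Y^S$ consists of $S$ independent noisy copies of $X$.
\end{cor}

Part (c) rests on the next result, in which $m$ may be arbitrarily large.

\begin{thm}\textbf{(Seedless Repetition Detection)}\label{thm:det}
Let the source be positive Markov and the noise informative.
\begin{enumerate}[label=(\alph*)]
\item A seedless, distribution-agnostic algorithm computes an estimate $\hat S^n$ in $O(mn^2+n^4)$ operations. There is a constant $\kappa$, depending only on the distributions, such that $\Pr(\hat S^n\ne S^n)\to0$ uniformly over $m\ge\kappa\log n$.
\item If $\delta>0$ and $m\le\kappa'\log n$ with $\kappa'<1/\log(1/\eta)$, then every estimator of $S^n$ from $(\mathbf X,\mathbf Y,\sigma)$ is correct with probability tending to $0$.
\end{enumerate}
\end{thm}

Thus unmatched rows serve as well as seeds, up to a constant factor in their number. We prove Theorem~\ref{thm:det} in Section~\ref{sec:det}, parts (a) and (c) of Theorem~\ref{thm:main} in Section~\ref{sec:ach}, and part (b) in Section~\ref{sec:conv}.

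\subsection{Repetition Detection Without Seeds}\label{sec:det}
Let $\xi_j^x\in\{0,1\}^m$ mark the rows where column $j$ of $\mathbf X$ equals $x$. Let $\zeta_k^y$ mark the rows where column $k$ of $\mathbf Y$ equals $y$. Let $\Pi=\mathbf I-\frac1m\mathbf 1\mathbf 1^T$ be the centering projection.

A \emph{window} is a list $k_1<\dots<k_L$ of columns of $\mathbf Y$. A \emph{hypothesis} for it is a list $\beta=(\beta_1<\dots<\beta_L)$ of columns of $\mathbf X$. Using coordinates indexed by the pairs $1\le u<v\le L$, define
\begin{align}
G^y&=\bigl((\zeta^y_{k_u})^T\Pi\,\zeta^y_{k_v}\bigr)_{u<v},\notag\\
\mathcal V_\beta&=\operatorname{span}\Bigl\{\bigl((\xi^x_{\beta_u})^T\Pi\,\xi^{x'}_{\beta_v}\bigr)_{u<v}:x,x'\in\mathfrak X\Bigr\},\notag\\
\res(\beta)&=\sum_{y\in\mathfrak X}\dist(G^y,\mathcal V_\beta)^2.\label{eq:res}
\end{align}
So $\res(\beta)$ is the residual of a least-squares fit of the covariances of $\mathbf Y$ to those of $\mathbf X$, with at most $q^2$ regressors. It is unchanged when the rows of either matrix are permuted. Under the correct hypothesis, the conditional mean of $G^y$ given $\mathbf X$ lies in $\mathcal V_\beta$ whatever the noise law is. The next lemma shows that wrong hypotheses fit worse.

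\begin{lem}\textbf{(Comparison of Hypotheses)}\label{lem:cmp}
Let the source be positive Markov and the noise informative. Condition on $S^n$, and fix a window of size $2\le L\le m$ whose origins $\alpha_u=a(k_u)$ are distinct. There is an event $\mathcal G$ with $\Pr(\mathcal G^c)\le\Gamma e^{-cm}$ such that every hypothesis $\beta$ that omits exactly $d\ge1$ of the $\alpha_u$ satisfies
\[
\Pr\bigl(\mathcal G\cap\{\res(\beta)\le\res(\alpha)\}\bigr)\le\Gamma e^{-cL\sqrt d}.
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:cmp}.
\end{proof}

Columns of $\mathbf Y$ that are at least $s_{\max}$ apart have distinct origins. We therefore treat arithmetic progressions of columns separately, and no separate test for replicas is needed.

\begin{alg}\textbf{(Seedless Repetition Detection)}\label{alg:det}
Put $t=\lceil\sqrt{\log n}\,\rceil$. For each $r\in[t]$, let $k_v=r+(v-1)t$ and perform the following steps.
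\begin{enumerate}[label=\textbf{\arabic*)}]
\item For the window $(k_1,\dots,k_t)$, minimize~\eqref{eq:res} over the hypotheses with entries in $[t^3]$. Call the minimizer $(\hat a(k_1),\dots,\hat a(k_t))$.
\item For $v=t+1,t+2,\dots$, while $k_v\le K_n$, put $L=\min\{v,m\}$ and use the window $(k_{v-L+1},\dots,k_v)$. Let $\hat a(k_v)$ be the $j$ with $\hat a(k_{v-1})<j\le\min\{n,v^3\}$ that minimizes
\[
\res\bigl(\hat a(k_{v-L+1}),\dots,\hat a(k_{v-1}),j\bigr).
\]
\end{enumerate}
Output $\hat S_j=|\{k:\hat a(k)=j\}|$ for $j\in[n]$. If some step has no candidate, output an arbitrary pattern with sum $K_n$.
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:det}(a)]
Take $n$ so large that $s_{\max}\le t\le m$ and $t^3\le n$. By Hoeffding's inequality, with probability at least $1-\sum_{v\ge t}e^{-cv^3}\to1$ we have $K_{v^3}\ge v^2$ for all $v\ge t$ with $v^3\le n$. Fix such a pattern. For $v\ge t$ we have $k_v\le vt\le v^2$, and hence $a(k_v)\le\min\{n,v^3\}$. The origins within each progression are strictly increasing. So the truth is a candidate in every step, provided that the earlier steps were correct.

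In Step 1, an increasing list is determined by its set of entries. Every wrong hypothesis therefore omits some number $d\in[t]$ of true origins, and at most $\binom td\binom{t^3}d\le t^{4d}$ hypotheses omit exactly $d$. Since $d\le\sqrt{td}$, we have $4d\ln t\le\frac c2t\sqrt d$ for large $t$. By Lemma~\ref{lem:cmp}, Step 1 fails with probability at most $\Gamma e^{-cm}+\Gamma te^{-ct/2}$.

Suppose that the first error in a progression occurs in Step 2, at index $v$. Then one of at most $\min\{n,v^3\}$ hypotheses, each determined by $S^n$ and each with $d=1$, has done at least as well as the truth. This has probability at most $\Gamma e^{-cm}+\Gamma\min\{n,v^3\}e^{-c\min\{v,m\}}$.

Summing over the $t$ progressions and the $K_n\le s_{\max}n$ columns bounds the error probability by
\[
\Gamma t^2e^{-ct/2}+\Gamma t\sum_{v>t}v^3e^{-cv}+\Gamma n^2e^{-cm}.
\]
This tends to $0$ uniformly over $m\ge\kappa\log n$ if $\kappa$ is large enough.

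All the inner products can be computed once, in $O(mn^2)$ operations. After that there are at most $t^{3t+1}+nK_n=O(n^2)$ evaluations of~\eqref{eq:res}. Each has $O(n^2)$ equations and boundedly many regressors, so it costs $O(n^2)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}(b)]
Fix $s\ge1$ with $p_S(s)>0$. Call $u\le n/2$ \emph{ambiguous} if columns $2u-1$ and $2u$ of $\mathbf X$ are equal and $\{S_{2u-1},S_{2u}\}=\{0,s\}$. Let $N$ be the number of ambiguous indices. Exchanging $S_{2u-1}$ and $S_{2u}$ at any set of ambiguous indices preserves the posterior probability of the pattern given $(\mathbf X,\mathbf Y,\sigma)$. So the true pattern has posterior probability at most $2^{-N}$, and every estimator is correct with probability at most $\E2^{-N}$.

Given the preceding columns of $\mathbf X$ and the preceding entries of $S^n$, each $u$ is ambiguous with probability at least $2\delta p_S(s)\eta^m$. Hence
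\[
\E2^{-N}\le\bigl(1-\delta p_S(s)\eta^m\bigr)^{\lfloor n/2\rfloor},
\]
which tends to $0$ because $n\eta^m\to\infty$.
\end{proof}

\subsection{Row Matching Scheme and Achievability}\label{sec:ach}
The source is now any stationary ergodic one. We score a pair of rows by a universal code length, built from Laplace's rule.

Let $x\in\mathfrak X^n$ and let $z$ be a list of $n$ strings. For a block length $w$, cut both into $\lfloor n/w\rfloor$ blocks and a remainder. Give each block of $x$ the probability $(N'+1)/(N+q^w)$. Here $N$ counts the earlier blocks with the same $z$-block, and $N'$ counts those among them that also have the same $x$-block. Give each remaining symbol the probability $1/q$. The product $Q_w(x|z)$ of these numbers is a probability distribution in $x$. Set
\[
Q(x|z)=\sum_{w=1}^{\lceil\log n\rceil}2^{-w}Q_w(x|z).
\]

\begin{lem}\textbf{(Universal Code Length)}\label{lem:code}
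For all $x$ and $z$, we have $\sum_{x'}Q(x'|z)\le1$ and $0\le-\log Q(x|z)\le3n\log q$. For every stationary ergodic source, $-\frac1n\log Q(X^n|Z^n)\to\bar h$ in probability.
\end{lem}
\begin{proof}
See Appendix~\ref{app:code}.
\end{proof}

A \emph{candidate pattern} is a list $s$ of $n$ nonnegative integers with sum $K_n$. There are at most $2^{n+K_n}\le2^{(1+s_{\max})n}$ of them. Let $z_s(y)$ be the row $y$ cut into strings of lengths $s_1,\dots,s_n$, and define the \emph{cost}
\[
\ell_s(x,y)=-\log Q(x|z_s(y)).
\]

\begin{alg}\textbf{(Shortest-Description Matching)}\label{alg:match}
The input is $\mathbf X$, $\mathbf Y$ and a set $\mathcal S$ of candidate patterns.
\begin{enumerate}[label=\textbf{\arabic*)}]
\item For each $s\in\mathcal S$, scan the $m^2$ pairs $(\mathbf x_i,\mathbf y_l)$ in order of increasing $\ell_s$. Accept a pair if neither of its rows has been used. This produces a permutation $\pi_s$.
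\item Output the $\pi_s$ with the smallest total cost $\sum_i\ell_s(\mathbf x_i,\mathbf y_{\pi_s(i)})$.
\end{enumerate}
\end{alg}

For Theorem~\ref{thm:main}(a), $\mathcal S$ is the set of all candidate patterns. For Theorem~\ref{thm:main}(c), $\mathcal S=\{\hat S^n\}$ is supplied by Algorithm~\ref{alg:det}.

For the analysis, renumber the rows of $\mathbf Y$ so that the true pairs are $(i,i)$, and put $\mathbf z_i=z_{S^n}(\mathbf y_i)$. Let $g=C-R>0$ and fix $\epsilon\in(0,g/4)$. Call row $i$ \emph{regular} if
\[
p(\mathbf x_i)\le2^{-n(\bar H-\epsilon)},\qquad p(\mathbf x_i|\mathbf z_i)\le2^{-n(\bar h-\epsilon)},\qquad \ell_{S^n}(\mathbf x_i,\mathbf y_i)\le n(\bar h+\epsilon).
\]
Call the pair $(i,l)$ \emph{$s$-deceptive} if row $i$ is regular and
\begin{equation}\label{eq:dec}
\ell_s(\mathbf x_i,\mathbf y_l)\le n\bigl(\bar h-3\epsilon+g\mathbbm 1_{[i\ne l]}\bigr).
\end{equation}

\begin{lem}\textbf{(Few Deceptive Pairs)}\label{lem:dec}
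With probability tending to $1$, at most $\epsilon m$ rows are irregular and, simultaneously for all candidate patterns $s$, every partial matching has at most $4\epsilon m$ pairs that are $s$-deceptive.
\end{lem}
\begin{proof}
The first claim follows from Proposition~\ref{prop:aep}, Lemma~\ref{lem:code} and Markov's inequality.

For the second, condition on $S^n$ and fix $s$. For any $y$ and $\lambda$, at most $2^\lambda$ sequences $x$ have $\ell_s(x,y)\le\lambda$. If $i\ne l$, then $\mathbf x_i$ has law $p(\cdot)$ given $\mathbf y_l$. Since $\bar h+g=\bar H-R$, the pair $(i,l)$ is $s$-deceptive with probability at most
\[
2^{n(\bar H-R-3\epsilon)}\,2^{-n(\bar H-\epsilon)}\le2^{-n\epsilon}/m
\]
for large $n$. If $i=l$, then $\mathbf x_i$ has law $p(\cdot|\mathbf z_i)$ given $\mathbf y_i$, and the probability is at most $2^{n(\bar h-3\epsilon)}2^{-n(\bar h-\epsilon)}\le2^{-n\epsilon}$. These probabilities therefore sum, over all pairs, to at most $2m2^{-n\epsilon}$.

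Pairs with no index in common are independent. So, with $k=\lceil\epsilon m\rceil$, the probability that there are $k$ index-disjoint $s$-deceptive pairs is at most $(2m2^{-n\epsilon})^k/k!\le(2e2^{-n\epsilon}/\epsilon)^k$. For large $n$, the probability that this happens for some $s$ is at most
\begin{equation}\label{eq:union}
2^{(1+s_{\max})n}\bigl(2e\,2^{-n\epsilon}/\epsilon\bigr)^{\epsilon m},
\end{equation}
which tends to $0$ because $m\to\infty$.

In a partial matching, each pair shares an index with at most two others. Any $3k$ of its pairs thus include $k$ index-disjoint ones. Finally, $3k\le4\epsilon m$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (c)]
Assume that $S^n\in\mathcal S$ and that the event of Lemma~\ref{lem:dec} holds. Call $(i,l)$ \emph{$s$-exceptional} if it is $s$-deceptive or row $i$ is irregular. For each $s$, every partial matching has at most $5\epsilon m$ such pairs.

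Consider the scan for $s=S^n$ at the moment when all pairs of cost at most $n(\bar h+\epsilon)$ have been examined. Since $\epsilon<g-3\epsilon$, every false pair accepted so far is exceptional, so there are at most $5\epsilon m$ of them. Every pair $(i,i)$ with $i$ regular has been examined. It was accepted unless an accepted false pair blocked it, and each false pair blocks at most two true pairs. So at least $(1-11\epsilon)m$ pairs have been accepted. By Lemma~\ref{lem:code}, the total cost of $\pi_{S^n}$ is at most
\begin{equation}\label{eq:up}
mn(\bar h+\epsilon)+33\epsilon mn\log q.
\end{equation}

Let the output be $\pi_s$, and let a fraction $f$ of its pairs be false. Each of its pairs that is not $s$-exceptional costs more than the right side of~\eqref{eq:dec}. That right side is at most $n\log q$, and costs are nonnegative. So the total cost of $\pi_s$ is at least
\begin{equation}\label{eq:low}
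mn(\bar h-3\epsilon+fg)-5\epsilon mn\log q.
\end{equation}
By Step 2 of the algorithm, \eqref{eq:low} is at most~\eqref{eq:up}, which gives $f\le42\epsilon\log q/g$.

In (a), $S^n\in\mathcal S$ always. In (c), $C>0$ makes the noise informative, so $\Pr(S^n\in\mathcal S)\to1$ by Theorem~\ref{thm:det}. Thus $\limsup P_e\le42\epsilon\log q/g$ in both cases. The scheme does not depend on $\epsilon$, so $P_e\to0$.

In (c), each cost takes $O(n\log n)$ arithmetic and dictionary operations, and sorting takes $O(m^2\log m)=O(m^2n)$. The cost of Algorithm~\ref{alg:det} is smaller, because $m$ is exponential in $n$.
\end{proof}

\subsection{Converse}\label{sec:conv}
Let $\iota(x,z)=\log\frac{p(x|z)}{p(x)}$ and $\Psi_n(\lambda)=\Pr(\iota(X^n,Z^n)\le\lambda)$. Let $P_e^*$ be the least error probability of a scheme that is given $S^n$, the distributions and any number of seeds.

\begin{lem}\textbf{(Error Probability With a Known Pattern)}\label{lem:one}
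For all $m$, $n$ and $b>0$,
\[
\Psi_n(\log m-b)-3\cdot2^{-b/2}\le P_e^*\le\Psi_n(\log m+b)+2^{-b}.
\]
\end{lem}
\begin{proof}
Given $S^n$, the seeds are independent of $(\mathbf X,\mathbf Y,\sigma)$, so they only randomize the scheme. We may therefore take $\hat\sigma$ to be a function of $\mathbf X$ and the list $\mathbf Z$ of parsed rows $\mathbf z_l=z_{S^n}(\mathbf y_l)$, now in their original order. The list $\mathbf Z$ is independent of $\sigma$. Given both, the rows $\mathbf x_i$ are independent with laws $p(\cdot|\mathbf z_{\sigma(i)})$.

For the upper bound, match $i$ to the unique $l$ with $\iota(\mathbf x_i,\mathbf z_l)>\log m+b$, if there is one. For $l\ne\sigma(i)$ we have $\E2^{\iota(\mathbf x_i,\mathbf z_l)}\le1$. So each such $l$ passes the test with probability at most $2^{-b}/m$.

For the lower bound, let $N$ count the rows $i$ with $\hat\sigma(i)=\sigma(i)$ and $\iota(\mathbf x_i,\mathbf z_{\sigma(i)})\le\log m-b$. Fix a set $T$ of $k$ rows. Consider the altered law in which the $\mathbf x_i$, $i\in T$, are drawn from $p(\cdot)$ independently of everything else. Under it, given $\mathbf X$, $\mathbf Z$ and the values of $\sigma$ outside $T$, the restriction of $\sigma$ to $T$ is uniform over $k!$ possibilities. So $\hat\sigma$ is correct on all of $T$ with probability at most $1/k!$.

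On the event that $N$ counts all of $T$, the density of the true law with respect to the altered one is at most $(m2^{-b})^k$. With $\lambda=m2^{-b/2}$, it follows that
\[
\E\binom Nk\le\binom mk\frac{(m2^{-b})^k}{k!}\le\Bigl(\frac{\lambda^k}{k!}\Bigr)^2.
\]
Summing over $k$ gives $\E2^N\le e^{2\lambda}$, so $\E N\le3\lambda$ by Jensen's inequality. The bound follows from $1-P_e\le1-\Psi_n(\log m-b)+\E N/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Proposition~\ref{prop:aep}, $\iota(X^n,Z^n)/n\to C$ in probability. Apply Lemma~\ref{lem:one} with $b=n(R-C)/2$.
\end{proof}

\section{Extensions}\label{sec:ext}
Seeds might still help under a finer criterion than capacity, or when there are too few rows to detect the pattern. Section~\ref{sec:loss} shows that they do not. Section~\ref{sec:groups} asks how many rows must share a pattern.

\subsection{What If the Criterion or the Database Size Is Different?}\label{sec:loss}
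In this subsection the distributions are known. When the rows are too few for Theorem~\ref{thm:det}(a), they can be matched directly.

\begin{lem}\textbf{(Few Rows)}\label{lem:few}
Let the source be positive Markov and the noise informative. Some seedless scheme has $\Pr(\hat\sigma\ne\sigma)\to0$ uniformly over $m\le n^{1/10}$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:few}.
\end{proof}

\begin{thm}\textbf{(Seeds Do Not Help at Any Database Size)}\label{thm:all}
Let the source be positive Markov and the noise informative. Let $m_n$ and $\Lambda_n$ be arbitrary. Let $\mathcal L_n(\hat\sigma,\sigma)\in[0,1]$ be any loss that vanishes when $\hat\sigma=\sigma$. The least expected loss of a seedless scheme exceeds by only $o(1)$ that of a scheme given $S^n$ and $\Lambda_n$ seeds.
\end{thm}
\begin{proof}
As in Lemma~\ref{lem:one}, some optimal scheme that is given $S^n$ ignores the seeds. If $m\ge\kappa\log n$, run that scheme with $\hat S^n$ in place of $S^n$. The expected loss grows by at most $\Pr(\hat S^n\ne S^n)=o(1)$. Otherwise $m\le n^{1/10}$ for large $n$, and Lemma~\ref{lem:few} gives expected loss $o(1)$.
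\end{proof}

Results for aligned columns thus carry over to the seedless problem. For a joint law $p$, the \emph{cycle mutual information} of~\cite{CMK} is
\[
I_2^\circ(p)=-\log\operatorname{tr}\bigl((\mathbf A\mathbf A^T)^2\bigr),\qquad A_{x,z}=\sqrt{p(x,z)}.
\]
It is additive over products. For $m$ i.i.d.\ row pairs with law $p$, \cite[Theorem 1]{CMK} states that $\sigma$ can be recovered with probability tending to $1$ if $I_2^\circ(p)-2\log m\to\infty$. If $p$ is a tensor power of a fixed law and $I_2^\circ(p)\le(2-\Omega(1))\log m$, then~\cite[Theorem 2]{CMK} states that every estimator recovers $\sigma$ with probability $o(1)$.

\begin{cor}\textbf{(Second Order and Perfect Recovery)}
Let the entries be i.i.d.\ and the noise informative.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $V=\operatorname{Var}\iota(X_1,Z_1)>0$ and $\log m=nC+\tau\sqrt{nV}+o(\sqrt n)$ for a fixed real $\tau$. Then the least seedless $P_e$ tends to $\Phi(\tau)$, where $\Phi$ is the standard normal distribution function.
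\item Let $p_s$ be the joint law of $X$ and $s$ noisy copies of it, and put $C^\circ=\frac12\sum_sp_S(s)I_2^\circ(p_s)$. The largest seedless value of $\Pr(\hat\sigma=\sigma)$ tends to $1$ if $R<C^\circ$ and to $0$ if $R>C^\circ$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm:all} we may assume that $S^n$ is known. Part (a) follows from Lemma~\ref{lem:one} with $b=n^{1/4}$ and the central limit theorem.

For (b), the row pairs have law $\bigotimes_jp_{S_j}$, whose cycle mutual information is $2nC^\circ+o(n)$ in probability. This settles the case $R<C^\circ$. If $R>C^\circ$, choose integers $N$ and $r_s>Np_S(s)$ with $\sum_sr_sI_2^\circ(p_s)<2NR$. With probability tending to $1$, each value $s$ occurs at most $r_s\lceil n/N\rceil$ times in $S^n$. Supplying further columns can only help the scheme. After adding and reordering columns, the law is the $\lceil n/N\rceil$th power of $\bigotimes_sp_s^{\otimes r_s}$, and~\cite[Theorem 2]{CMK} applies.
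\end{proof}

\subsection{What If Only Small Groups Share a Pattern?}\label{sec:groups}
Divide the rows of $\mathbf Y$ into $m/W_n$ known groups of $W_n$ consecutive rows, and give each group its own independent pattern. The cases $W_n=m$ and $W_n=1$ are the identical and independent repetition models of~\cite{BE}.

\begin{thm}\textbf{(Repetition in Groups)}
If $W_n\to\infty$, however slowly, then parts (a) and (b) of Theorem~\ref{thm:main} hold for every stationary ergodic source. If $W_n=W$ is constant, the entries are i.i.d., the noise is informative and $\delta>0$, then the seedless capacity is strictly below $C$.
\end{thm}
\begin{proof}
Let $W_n\to\infty$. A candidate $s$ now consists of one pattern per group, and $\ell_s(\mathbf x_i,\mathbf y_l)$ uses the pattern of the group of $\mathbf y_l$. Conditioning on $\sigma$ and all the patterns, the proof of Lemma~\ref{lem:dec} changes only in the first factor of~\eqref{eq:union}. That factor becomes $2^{(1+s_{\max})nm/W_n}=2^{o(mn)}$, while the second factor is $2^{-(\epsilon^2-o(1))mn}$. The rest of the achievability proof, and Lemma~\ref{lem:one}, are unchanged.

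Let $W$ be constant. Let $\mathbf X'$ be a $W\times2$ block of entries, and let $\mathbf Y'$ be its unpermuted output under a common pattern $S^2$. Choose $s\ge1$ with $p_S(s)>0$. The first column of $\mathbf X'$ is independent of $\mathbf Y'$ when $S^2=(0,s)$, but not when $S^2=(s,0)$. The law of $\mathbf Y'$ is the same in both cases. Hence $I(\mathbf X';S^2|\mathbf Y')>0$, and
\[
I':=I(\mathbf X';\mathbf Y')<I(\mathbf X';\mathbf Y',S^2)=2WC.
\]
Revealing, in each group, where the output of each consecutive pair of columns ends splits the databases into independent blocks. Since $\mathbf X$ and $\mathbf Y$ are each independent of $\sigma$, we get
\[
I(\sigma;\mathbf X,\mathbf Y)\le I(\mathbf X;\mathbf Y|\sigma)\le\frac{mn}{2W}I'+O(m).
\]
Fano's inequality, applied row by row, gives $\log m!\le I(\sigma;\mathbf X,\mathbf Y)+m+mP_e\log m$. So $P_e\to0$ forces $R\le I'/(2W)<C$.
\end{proof}

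\section{Conclusion}\label{sec:concl}
Column deletions and replications that are common to all rows do not protect a database merely by being hidden. An attacker with no seeds and no statistical model matches at the same rates as one who knows the pattern. For positive Markov sources, the attacker can recover the pattern itself in time linear in the number of rows.

Some questions are left open. For general ergodic sources our scheme searches over all patterns, so at positive rate its runtime is polynomial in $m$ with a degree that depends on $R$. We have not determined the sharp constant $\kappa$ in Theorem~\ref{thm:det}, or the capacity for groups of constant size.

\appendices
\section{Proof of Lemma~\ref{lem:cmp}}\label{app:cmp}
The residuals do not depend on the order of the rows, so take $\sigma$ to be the identity. By enlarging $\Gamma$, we may assume that $L$ exceeds any given constant.

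For each symbol $y$, define $m\times L$ matrices $\mathbf F^y$ and $\mathbf E^y$ by
\[
F^y_{i,u}=p_{Y|X}(y|X_{i,\alpha_u}),\qquad E^y_{i,u}=\mathbbm 1_{[Y_{i,k_u}=y]}-F^y_{i,u},
\]
and write $F^y_u$ and $E^y_u$ for their columns. Given $\mathbf X$, the entries of $\mathbf E^y$ are independent, have mean zero and lie in $[-1,1]$. Decompose
\[
G^y=\bar G^y+N^y,\qquad \bar G^y=\bigl((F^y_u)^T\Pi F^y_v\bigr)_{u<v}.
\]
Since $F^y_u=\sum_xp_{Y|X}(y|x)\xi^x_{\alpha_u}$, we have $\bar G^y\in\mathcal V_\alpha$. Fix $y_0$ such that $p_{Y|X}(y_0|\cdot)$ is nonconstant.

\emph{Step 1: The event $\mathcal G$.} Let $\mathcal G$ be the event, determined by $\mathbf X$, that
\begin{equation}\label{eq:G}
\|\Pi\mathbf F^y\|^2\le\Gamma_1m\ \text{ for all }y,\qquad\|\Pi F_u^{y_0}\|^2\ge c_1m\ \text{ for all }u.
\end{equation}
All entries of $\mathbf F^y$ have the same mean, so $\|\Pi\mathbf F^y\|\le\|\mathbf F^y-\E\mathbf F^y\|$. The rows are independent. For unit vectors $w$ and $v$, Proposition~\ref{prop:markov}(b) therefore gives
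\[
\Pr\bigl(w^T(\mathbf F^y-\E\mathbf F^y)v\ge\tau\bigr)\le e^{-\eta^2\tau^2/2}.
\]
The two unit spheres have $\frac14$-nets of sizes at most $9^m$ and $9^L\le9^m$, and the operator norm is at most twice the maximum over these nets~\cite[Chapter 4]{Ver}. Taking $\tau^2=12m/\eta^2$ shows that the first condition, with $\Gamma_1=48/\eta^2$, fails with probability at most $qe^{-m}$.

By Hoeffding's inequality, except with probability $qLe^{-\eta^2m/2}$, every symbol occurs at least $\eta m/2$ times in each column $\alpha_u$. This implies the second condition for a suitable $c_1>0$. Since $L\le m$, we get $\Pr(\mathcal G^c)\le\Gamma e^{-cm}$.

\emph{Step 2: The noise in a fixed direction.} Fix $\mathbf X\in\mathcal G$, a symbol $y$, which we drop from the notation, and a unit vector $\omega=(\omega_{uv})_{u<v}$. Let $\mathbf A$ be the strictly upper triangular matrix with entries $\omega_{uv}$. Then
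\[
\langle\omega,N\rangle=\bigl\langle\Pi\mathbf F(\mathbf A+\mathbf A^T),\mathbf E\bigr\rangle+\sum_{u<v}\omega_{uv}E_u^T\Pi E_v.
\]
The first term is linear in $\mathbf E$, and its coefficients have squared norm at most $2\Gamma_1m$. The second is the quadratic form in $\mathbf E$ with matrix $\mathbf A\otimes\Pi$. This matrix has zero diagonal, squared Frobenius norm at most $m$, and operator norm at most $1$. By Proposition~\ref{prop:hw},
\begin{equation}\label{eq:noise}
\Pr\bigl(|\langle\omega,N^y\rangle|\ge\tau\,\big|\,\mathbf X\bigr)\le4\exp\bigl(-c\min\{\tau^2/m,\tau\}\bigr).
\end{equation}

\emph{Step 3: A wrong hypothesis is far from the mean.} We claim that, for some $c_3>0$,
\begin{equation}\label{eq:sep}
\Pr\bigl(\mathcal G\cap\{\dist(\bar G^{y_0},\mathcal V_\beta)^2<c_3mLd\}\bigr)\le2e^{-cLd}.
\end{equation}
List the $d$ origins omitted by $\beta$ in increasing order and keep every other one. This gives a set $D\subseteq[L]$ with $|D|=\lceil d/2\rceil$, such that the columns $\alpha_u$, $u\in D$, are pairwise nonadjacent and do not occur in $\beta$. Its complement has at least $\lfloor L/2\rfloor\ge L/3$ elements.

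Condition on all the other columns of $\mathbf X$. This fixes $\mathcal V_\beta$. It also fixes the matrix $\mathbf B$ with columns $\Pi F_v^{y_0}$, $v\notin D$. By~\eqref{eq:G}, the event $\mathcal G$ can occur only if
\[
\|\mathbf B\|^2\le\Gamma_1m,\qquad\|\mathbf B\|_F^2\ge c_1mL/3,
\]
so assume these bounds. Stack the columns $F_u^{y_0}$, $u\in D$, into one vector $h$. By Proposition~\ref{prop:markov}(c), its entries are conditionally independent, lie in $[0,1]$, and have variance at least some $c_2>0$.

Keep only the coordinates $\{u,v\}$ with $u\in D$ and $v\notin D$. This restriction does not increase distances. It sends $\bar G^{y_0}$ to $(\mathbf I_D\otimes\mathbf B^T)h$, and it sends $\mathcal V_\beta$ to a fixed subspace of dimension at most $q^2$. Let $\mathbf P$ be the orthogonal projection onto that subspace, and put $\mathbf M=(\mathbf I-\mathbf P)(\mathbf I_D\otimes\mathbf B^T)$. Then $\dist(\bar G^{y_0},\mathcal V_\beta)\ge\|\mathbf Mh\|$. Moreover, for large $L$,
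\[
\|\mathbf M\|^2\le\Gamma_1m,\qquad\|\mathbf M\|_F^2\ge|D|\,\|\mathbf B\|_F^2-q^2\|\mathbf B\|^2\ge c_1mLd/12.
\]

Let $h'$ be a conditionally independent copy of $h$. The vector $h-h'$ has independent mean-zero entries in $[-1,1]$, and $\E\|\mathbf M(h-h')\|^2\ge2c_2\|\mathbf M\|_F^2$. Apply the Hanson--Wright inequality to $\mathbf M^T\mathbf M$, using $\|\mathbf M^T\mathbf M\|_F\le\|\mathbf M\|\|\mathbf M\|_F$. Together with the triangle inequality, it gives
\[
\Pr\Bigl(\|\mathbf Mh\|^2\le\tfrac{c_2}4\|\mathbf M\|_F^2\Bigr)^2\le\Pr\bigl(\|\mathbf M(h-h')\|^2\le c_2\|\mathbf M\|_F^2\bigr)\le2e^{-c\|\mathbf M\|_F^2/\|\mathbf M\|^2}.
\]
Since $\|\mathbf M\|_F^2/\|\mathbf M\|^2\ge cLd$, this proves~\eqref{eq:sep} with $c_3=c_1c_2/48$.

\emph{Step 4: Comparison of the residuals.} Fix $\mathbf X\in\mathcal G$ with $\dist(\bar G^{y_0},\mathcal V_\beta)^2\ge c_3mLd$. Let $\mathbf P_\beta$ be the orthogonal projection onto $\mathcal V_\beta$, and put
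\[
\Delta^y=(\mathbf I-\mathbf P_\beta)\bar G^y,\qquad\rho^2=\sum_y\|\Delta^y\|^2\ge c_3mLd.
\]
Because $\bar G^y\in\mathcal V_\alpha$, we have $\res(\alpha)\le\sum_y\|N^y\|^2$. On the other hand,
\[
\res(\beta)=\sum_y\Bigl(\|\Delta^y\|^2+2\langle\Delta^y,N^y\rangle+\|N^y\|^2-\|\mathbf P_\beta N^y\|^2\Bigr).
\]
Let $\nu$ be the maximum of $|\langle\omega,N^y\rangle|$ over all $y$, where $\omega$ ranges over an orthonormal basis of $\mathcal V_\beta$ together with $\Delta^y/\|\Delta^y\|$ when $\Delta^y\ne0$. These directions depend only on $\mathbf X$, and there are at most $q(q^2+1)$ pairs $(y,\omega)$.

If $\res(\beta)\le\res(\alpha)$, then $\rho^2\le2\sqrt q\,\rho\nu+q^3\nu^2$. Hence $\nu\ge\rho/(3q^{3/2})\ge c\sqrt{mLd}$. By~\eqref{eq:noise} and $m\ge L$, this has conditional probability at most
\[
\Gamma\exp\bigl(-c\min\{Ld,\sqrt{mLd}\}\bigr)\le\Gamma e^{-cL\sqrt d}.
\]
Adding~\eqref{eq:sep} completes the proof.\qed

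\section{Proof of Lemma~\ref{lem:code}}\label{app:code}
Each $Q_w(\cdot|z)$ sums to $1$, so $\sum_xQ(x|z)\le1$. Put $A=q^w$. Suppose that a given $z$-block occurs $N$ times, and that the $A$ possible $x$-blocks accompany it $N_1,\dots,N_A$ times. These blocks contribute to $Q_w$ the factor
\[
\binom{N+A-1}{N}^{-1}\binom{N}{N_1,\dots,N_A}^{-1}.
\]
Both coefficients are at most $A^N$. So $Q\ge Q_1/2\ge q^{-2n}/2$, which gives the bound $3n\log q$.

The first coefficient is also at most $(n+1)^A$. The second is at most $\prod_ep_e^{-N_e}$ for any probability vector $(p_e)$. Take this vector to be the conditional law of $X^w$ given that $Z^w$ equals the $z$-block. For fixed $w$, only boundedly many $z$-blocks can occur. Stationarity then gives
\[
\E[-\log Q(X^n|Z^n)]\le\frac nwH(X^w|Z^w)+O(\log n),
\]
where the implied constant depends on $w$. Since $w$ is arbitrary, the left side is at most $n\bar h+o(n)$.

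Let $U=\log p(X^n|Z^n)-\log Q(X^n|Z^n)$. We have just shown that $\E U\le o(n)$. Also $\E2^{-U}\le1$, so $\Pr(U<-u)\le2^{-u}$, and the negative part of $U$ has bounded mean. Hence $\E|U|=o(n)$, and Proposition~\ref{prop:aep} finishes the proof.\qed

\section{Proof of Lemma~\ref{lem:few}}\label{app:few}
Let $p_0=\E\,p_{Y|X}(y_0|X_1)$, and put
\[
\varphi(x)=p_{Y|X}(y_0|x)-p_0,\qquad\psi(y)=\mathbbm 1_{[y=y_0]}-p_0.
\]
The autocovariance $r(\cdot)$ of $\varphi(X_j)$ satisfies $|r(l)|\le(1-\eta)^{|l|}$, by Proposition~\ref{prop:markov}(a). Its sum is
\[
v=\sum_{l\in\mathbb Z}r(l)=\lim_{N\to\infty}\frac1N\operatorname{Var}\sum_{j\le N}\varphi(X_j).
\]
Conditioning on the even-indexed symbols and using Proposition~\ref{prop:markov}(c) shows that $v>0$.

Let $\mu=\E S_1$. By Hoeffding's inequality, with probability tending to $1$ we have $|K_j-\mu j|\le n^{2/3}$ for all $j\le n$. Condition on such a pattern and on $\sigma$. Put $b=\lfloor n^{3/4}\rfloor$ and $B=\lfloor n/(4b)\rfloor$. For $0\le u<B$, let
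\[
I_u=\mathbb Z\cap\bigl(4ub,(4u+3)b\bigr],\qquad J_u=\mathbb Z\cap\bigl(\mu(4u+1)b,\mu(4u+2)b\bigr].
\]
For large $n$, every $k\in J_u$ is a column of $\mathbf Y$ whose origin lies in $I_u$, at distance at least $b/2$ from both ends. The scheme matches row $i$ to the $l$ that maximizes
\[
T_{i,l}=\sum_{u=0}^{B-1}\Bigl(\sum_{j\in I_u}\varphi(X_{i,j})\Bigr)\Bigl(\sum_{k\in J_u}\psi(Y_{l,k})\Bigr).
\]
A false pair has $\E T_{i,l}=0$. A true pair has
\[
\E T_{i,l}=\sum_u\sum_{k\in J_u}\sum_{j\in I_u}r(j-a(k))=(1+o(1))\mu vBb.
\]

Each inner sum has fourth moment $O(b^2)$. For the first, this follows from Proposition~\ref{prop:markov}(b). The second is a sum of the same kind, with weights at most $s_{\max}$, plus conditionally independent bounded noise. So each of the $B$ products has second moment $O(b^2)$.

Different products depend on stretches of columns at least $b$ apart and on independent noise. By Proposition~\ref{prop:markov}(a), their covariances are $O(b^4(1-\eta)^b)$. Thus $\operatorname{Var}T_{i,l}=O(Bb^2)$.

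By Chebyshev's inequality, $T_{i,l}$ deviates from its mean by more than $\mu vBb/3$ with probability $O(1/B)=O(n^{-1/4})$. There are at most $m^2\le n^{1/5}$ pairs. So with probability tending to $1$ no such deviation occurs, and every row is matched correctly.\qed

\end{document}
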